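\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\mso}{\mathfrak{so}}
\newcommand{\msp}{\mathfrak{sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\otimes}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cS}{\mathcal{S}}
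\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Weyl and Demazure modules for $\gl$ and $\osp$]
{Weyl and Demazure modules for general linear and orthosymplectic superalgebras and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Weyl modules over the current superalgebras of $\gl(m|n)$ and $\osp(m|2n)$, in arbitrary rank and defect, for highest weights supported on one of the two classical factors of the even part. In an explicit range of such weights we prove that the global Weyl modules are free and the local ones are fusion products. Their graded characters are Macdonald polynomials of classical type at $t=0$, evaluated on a super alphabet. In the general linear and orthogonal cases the Weyl modules are isomorphic to level one Demazure modules of the affine superalgebra, and their limits are the basic representations.
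\end{abstract}

\maketitle

\section*{Introduction}
Three facts underlie the theory of Weyl modules over the current algebra of a simple Lie algebra. Local Weyl modules are fusion products of fundamental ones \cite{CP,CL,FoLi}. Their characters are the $t=0$ specializations of nonsymmetric Macdonald polynomials \cite{S,I,CI,LNSSS}. In the simply laced case they are Demazure modules, so they approximate the level one representations of the affine algebra \cite{CL,FoLi}.

For Lie superalgebras the Weyl modules were defined in \cite{CLS}, see also \cite{BaCM}. Feigin and Makedonskyi \cite{FM} pointed out that a notion of Demazure module is missing in this setting and posed two problems. One is to compute the characters of the Weyl modules and to match them with super versions of Macdonald polynomials. The other is to describe the limit of the Weyl modules for growing highest weight. They treated $\osp(1|2)$, leaving open whether a larger algebra acts on the limit. The later character formulas known to us concern $\osp(1|2)$ \cite{Ku} and $\msl(1|2)$ \cite{BrCM}, where the semisimple part of the even subalgebra is $\msl_2$.

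Here we take up both problems for all general linear and orthosymplectic superalgebras. Let $V=V_0\oplus V_1$, $\dim V_0=m$, $\dim V_1=n$. We consider three cases. In the first two, $V$ has an even nondegenerate bilinear form $b$, $\g=\osp(V)$, and $\la$ is a partition with at most $k$ parts.
\begin{itemize}
\item[(O)] $b$ is symmetric on $V_0$ and skew on $V_1$, and $2k+2\le m$.
\item[(S)] $b$ is skew on $V_0$ and symmetric on $V_1$, and $2k\le m$.
\item[(GL)] $\g=\gl(V)$, $\la=(\la^+,\la^-)$ is a pair of partitions with at most $k$ and $l$ parts, and $k+l<m$.
\end{itemize}
We view $\la$ as a dominant weight of $\mso_m$, $\msp_m$ or $\gl_m$, extended by zero to the other factor of $\g_0$. There is no condition on $n$ or on the size of $\la$. Let $\bW(\la)$ and $W(\la)$ be the global and local Weyl modules (Definition \ref{defW}).

\begin{thm}\label{A}
The module $\bW(\la)$ is free over its highest weight algebra, which is a polynomial ring. The module $W(\la)$ is isomorphic to the fusion product, at any pairwise distinct points, of the Weyl modules attached to the columns of $\la$. The dimension of the module attached to a column of height $i$ is the coefficient of $w^i$ in $(1+w)^m(1-w)^{-n}(1-w^2)^{\epsilon}$, where $\epsilon=-1,1,0$ in the cases {\rm (O), (S), (GL)}.
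\end{thm}

For $n=0$ the character of $W(\la)$ is a specialized nonsymmetric Macdonald polynomial $E_{w_0\la}(x,q,0)$ of classical type. As $m$ varies, these polynomials are the values of a single symmetric function $\sP_\la$. It has the form $e^{D}P_\la$, where $P_\la$ is the type $A$ Macdonald function at $t=0$ and $D$ is an explicit second order operator in the power sums (Definition \ref{defP}).

\begin{thm}\label{B}
The graded character of $W(\la)$ is the value $\sP_\la(x|y)$ of $\sP_\la$ on the super alphabet formed by the weights of $V$.
\end{thm}

In the cases (O) and (GL) the affine superalgebra $\widehat\g$ acts at level one on a Fock space \cite{KW}. We define the Demazure module $D(\la)$ as the $\g[t]$-submodule generated by the extremal vector of weight $\la$.

\begin{thm}\label{C}
In the cases {\rm (O)} and {\rm (GL)} one has $W(\la)\simeq D(\la)$. For $n>0$ and suitable increasing sequences of weights, the Weyl modules embed into each other and their limit is a level one module over $\widehat{\osp}(V)$ or $\widehat{\msl}(V)$. In the case {\rm (O)} one obtains both irreducible summands of the Fock space.
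\end{thm}

A few comments are in order.

First, we do not construct bases. We realize all the dual Weyl modules inside the ring of functions on arcs of isotropic frames in $V$, where $\gl_k[t]$ acts as well. The equations of this ring form a regular sequence. The $j$-th term of the dual Koszul complex has a resolution of length $j$ by modules with type $A$ Weyl filtrations, and these two shifts by $j$ cancel. As a by-product we obtain a Howe duality for current superalgebras (Corollary \ref{Howe}).

Second, several ideas come from earlier work. The type $A$ input is the Howe duality of Feigin, Khoroshkin and Makedonskyi \cite{FKM}, used in the manner of \cite{Kl}. For constant frames our Koszul complex is the one behind the Littlewood complexes of \cite{SSW}. Codimension estimates for jets of complete intersections are the subject of \cite{EM}, and the passage from even to odd spaces through Schur functors goes back to \cite{BR}. For Lie algebras of large rank, expressions of graded characters through type $A$ are known as $X=K$ identities \cite{SZ,LOS,GILL}; compare also the lifted Koornwinder polynomials of \cite{R}.

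Third, the case (S) contains all dominant weights of $\osp(1|m)$. Proposition \ref{sphere} identifies the limit constructed in \cite{FM} with an algebra of functions on arcs, and so exhibits a larger algebra acting on it.

Finally, we do not treat highest weights that are nonzero on both factors of $\g_0$, nor the specialization $t=\infty$.

Section \ref{Weyl} proves the freeness of the global Weyl modules. Section \ref{Mac} introduces the functions $\sP_\la$. Section \ref{Comp} compares the two and finishes the proofs of Theorems \ref{A} and \ref{B}. Section \ref{Dem} proves Theorem \ref{C}. Appendix \ref{App} contains a dimension count.

\section{Weyl modules}\label{Weyl}
We work over $\bC$. Gradings are bounded below and have finite-dimensional components, and all duals are graded duals. We write $(a;q)=\prod_{r\ge0}(1-aq^r)$, $(q)_s=\prod_{r=1}^s(1-q^r)$ and $(q)_\la=\prod_{i\ge1}(q)_{\la_i-\la_{i+1}}$. Let $P_\la$ be the Macdonald symmetric function at $t=0$ and let $Q_\la=P_\la/(q)_\la$. One has the Cauchy identity \cite[Chapter VI]{M}
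\begin{equation}\label{Cauchy}
\sum_\la P_\la(x)Q_\la(u)=\prod_{a,i}\frac1{(x_au_i;q)}=\exp\sum_{r\ge1}\frac{p_r(x)p_r(u)}{r(1-q^r)}.
\end{equation}

\subsection{The classical case}\label{typeA}
Let $U$ have basis $\bu_1,\dots,\bu_k$ and let $\fl=\gl(U)=\fn_-\oplus\fd\oplus\fn_+$. We use two facts about $\msl_k[t]$. The highest weight algebra of the global Weyl module of weight $\la$ is a polynomial ring with Hilbert series $\prod_{i<k}(q)_{\la_i-\la_{i+1}}^{-1}$ \cite{CP,CFK}. The local Weyl module has character $P_\la(u_1,\dots,u_k)$ \cite{CL,S}.

Fix $N$ and put
\[
T_N=U[t]^{\T N}=U^{\T N}\T\bC[z_1,\dots,z_N],\qquad \cS=\bigl(\End(U)[t]^{\T N}\bigr)^{\mathfrak S_N}.
\]
The algebra $\cS$ is the image of $\U(\fl[t])$ in $\End T_N$. Let $1_\nu\in\cS$ be the projector to the weight $\nu$. For a partition $\la$ of $N$ with at most $k$ parts set
\[
\Delta_\la=\cS1_\la/\cS\fn_+[t]1_\la,\qquad \Delta^o_\la=1_\la\cS/1_\la\fn_-[t]\cS.
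\]
Transposition exchanges these modules. Their weight $\la$ space is a quotient algebra $A_\la$ of $\U(\fd[t])$, which acts on both by endomorphisms. Let $\overline\Delta_\la$ and $\overline\Delta{}^o_\la$ be the quotients by its augmentation ideal. Note that
\begin{equation}\label{coinv}
\Delta^o_\la\T_\cS X=1_\la(X/\fn_-[t]X).
\end{equation}
Choose a total order $\succ$ refining the dominance order. Let $J_\la\supset J_\la^+$ be the two-sided ideals generated by the $1_\mu$ with $\mu\succeq\la$ and with $\mu\succ\la$. The next lemma is a form of \cite[Theorem B]{FKM}; we include the short argument.

\begin{lem}\label{cell}
The algebra $A_\la$ is a polynomial ring with Hilbert series $(q)_\la^{-1}$, the module $\Delta_\la$ is free over it, and $\ch\Delta_\la=Q_\la(u)$. One has $J_\la/J^+_\la\simeq\Delta_\la\T_{A_\la}\Delta^o_\la$. The module $T_N$ has a finite filtration whose quotients are shifts of the modules $\Delta_\la$.
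\end{lem}
\begin{proof}
The currents $E_{kk}\T t^r$ act on $1_\la T_N$ as power sums in $\la_k$ variables. Together with the Cartan currents of $\msl_k$ they generate $A_\la$. So $A_\la$ is a quotient of a polynomial ring with Hilbert series $(q)^{-1}_\la$. Also, $\overline\Delta_\la$ is a quotient of the local Weyl module.

Modulo $J_\la^+$, the element $1_\la$ is killed by $\fn_+[t]$ on the left and by $\fn_-[t]$ on the right. Hence $J_\la/J_\la^+$ is a quotient of $\Delta_\la\T_{A_\la}\Delta_\la^o$, and its character is at most $P_\la(u)P_\la(u')/(q)_\la$. By \eqref{Cauchy} these bounds add up to $\ch\cS$. So all of them are attained, which proves the first two sentences.

If $k\ge N$, then $T_N=\cS1_{(1^N)}$ is filtered by the $J_\la1_{(1^N)}$, and the weight spaces of $\Delta^o_\la$ are free over $A_\la$. If $k<N$, enlarge $U$ and then take the weights supported on the first $k$ coordinates. This exact operation kills $\Delta_\la$ when $\la$ has more than $k$ parts. Otherwise it gives a quotient of the module $\Delta_\la$ for $\gl_k$ with character $Q_\la(u)$, that is, this module itself.
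\end{proof}

For a graded $\cS$-module $X$ put $H^\la_i(X)=\Tor_i^\cS(\overline\Delta{}^o_\la,X)$.

\begin{lem}\label{Tor}
One has $H_i^\la(T_N)=0$ for $i>0$. For every $X$,
\begin{equation}\label{Euler}
\ch X=\sum_\la Q_\la(u)\sum_{i\ge0}(-1)^i\ch H^\la_i(X).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{coinv}, $\Delta^o_\la\T_\cS\Delta_\mu$ is $A_\la$ for $\la=\mu$ and zero otherwise. We show by descending induction on $\mu$ that the higher $\Tor_i(\Delta^o_\la,\Delta_\mu)$ vanish. The kernel $B=J_\mu^+1_\mu$ of $\cS1_\mu\to\Delta_\mu$ is filtered by the modules $\Delta_\nu\T_{A_\nu}\Delta^o_\nu1_\mu$ with $\nu\succ\mu$. By induction $\Tor_i(\Delta_\la^o,B)=0$ for $i>0$. Moreover, $\Delta_\la^o\T B$ has the character of $\Delta_\la^o1_\mu$ if $\la\ne\mu$, and is zero if $\la=\mu$. The first statement settles $i\ge2$. The second settles $i=1$, by the exact sequence
\[
0\to\Tor_1(\Delta^o_\la,\Delta_\mu)\to\Delta^o_\la\T B\to\Delta^o_\la1_\mu\to\Delta^o_\la\T\Delta_\mu\to0.
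\]

Since $\Delta^o_\la$ is free over $A_\la$, it follows that $H_i^\la(\Delta_\mu)$ is $\bC$ for $i=0$, $\la=\mu$, and zero otherwise. This gives the claim about $T_N$, and \eqref{Euler} for $X=\Delta_\mu$. The degree zero part of $\cS$ is semisimple. So the inner sum in \eqref{Euler} converges $q$-adically, and it is a $\bZ((q))$-linear function of $\ch X$. As the $Q_\mu(u)$ form a basis of the symmetric polynomials of degree $N$, the formula holds for all $X$.
\end{proof}

In the case (GL) we need $\fl=\gl(U)\oplus\gl(U')$ with $\dim U'=l$. Then $N$ is a pair of integers, and $\cS$, $T_N$, $\Delta_\la$, $A_\la$, $P_\la$, $Q_\la$ denote the tensor products of the corresponding objects for $U$ and $U'$. Both lemmas remain true, with the lexicographic order on pairs.

\subsection{Weyl modules for superalgebras}
Choose linearly independent vectors $v_1,\dots,v_k\in V_0$. In the cases (O) and (S) we require $b(v_i,v_j)=0$. In the case (GL) let $b$ be the pairing of $V$ with $V'=V^*$, and choose also independent $v'_1,\dots,v'_l\in V_0^*$ with $b(v_i,v'_j)=0$. In the first two cases all primed objects are to be ignored.

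Let $\fp\subset\g$ be the stabilizer of all the subspaces $\langle v_1,\dots,v_i\rangle$ and $\langle v_1',\dots,v_j'\rangle$. Its action on the $v_i$ and $v'_j$ defines a surjection $\pi:\fp\to\fd\oplus\fn_+$. Put $\fs=\pi^{-1}(\fn_+)$. Through $\pi$ we regard $\la$ as a character of $\fp$.

\begin{definition}\label{defW}
The global Weyl module $\bW(\la)$ is the $\g[t]$-module generated by an even vector $w_\la$ with the relations
\[
\fs[t]w_\la=0,\qquad \xi w_\la=\la(\xi)w_\la\ \ (\xi\in\fp),\qquad f_\alpha^{\la(h_\alpha)+1}w_\la=0.
\]
Here $\alpha$ runs over the simple roots of $\g_0$ for a Borel subalgebra contained in $\fp$. The local Weyl module $W(\la)$ has the additional relations $(\fp\T t\bC[t])w_\la=0$.
\end{definition}

The relations with $f_\alpha$ say that $\U(\g_0)w_\la$ is finite-dimensional, so the graded components of $\bW(\la)$ are finite-dimensional. The algebra $\U(\fd[t])=\U(\fp[t]/\fs[t])$ acts on $\bW(\la)$ by endomorphisms. Its image is the highest weight algebra.

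For $n=0$ the module $W(\la)$ is the usual local Weyl module. In the case (S) with $k=m/2$ it is the graded local Weyl module of \cite{CLS} for the distinguished Borel subalgebra. Indeed, when $\la$ vanishes on the Cartan subalgebra of $\mso_n$, the relations of \cite{CLS} force $\mso_n[t]w_\la=0$. For $\osp(1|2)$ we recover the untwisted modules $W_{-N}$ of \cite{FM}.

\subsection{Arcs of isotropic frames}\label{frames}
In Section \ref{Dem} we shall degenerate the form, so we work in greater generality. Keep $V_0$ with its form, and keep the inequalities on $m,k,l$. A \emph{datum} is an orthogonal sum $V=V_0\oplus Y$, where $Y$ is any finite-dimensional superspace with any even form of the same supersymmetry type, possibly degenerate. In the case (GL) it is a pair $V=V_0\oplus Y$, $V'=V_0^*\oplus Y'$ with any even pairing between $Y$ and $Y'$. The datum of $\g$ has $Y=V_1$ and $Y'=V_1^*$.

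Put $F=U\T V\oplus U'\T V'$. A point of $F$ is a frame $X=(X_1,\dots,X_k;X'_1,\dots,X'_l)$. Let $Z\subset F$ be given by the even equations
\[
b(X_i,X_j)=0\ \ (i\le j),\qquad b(X_i,X_j)=0\ \ (i<j),\qquad b(X_i,X'_j)=0
\]
in the cases (O), (S), (GL), respectively. Let $Z_r$ be the superscheme of $\bC[t]/t^r$-points of $Z$, and let $Z_r^\circ$ be the open part where the $V_0$-components of the $X_i(0)$ are independent, and likewise for the $X'_j(0)$. Let $Z_{0,r}$ be the scheme $Z_r$ for $Y=Y'=0$. Put
\[
R=\varinjlim\cO(Z_r),\qquad M=R^*\subset S(F[t]),
\]
where $S$ is the supersymmetric algebra. Here $R$ is graded by the polynomial degree $N$ and by the $t$-degree, and for each $N$ the corresponding part of $M$ is an $\cS$-module. The $\fl[t]$-module dual to the space of equations is
\[
E=(S^2U)[t],\qquad E=(\Lambda^2U)[t],\qquad E=(U\T U')[t]
\]
in the three cases.

\begin{lem}\label{Koszul}
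For any datum there is an exact sequence of $\fl[t]$-modules
\[
0\to M\to K^0\to K^1\to\cdots,\qquad K^j=\Lambda^j(E)\T S(F[t]).
\]
For the datum of $\g$ one has $\cO(Z_r)=\cO(Z_r^\circ)$.
\end{lem}
\begin{proof}
Filter the Koszul complex of the equations of $Z_r$ by the order of vanishing in the coordinates of $Y$ and $Y'$. The filtration is finite in each polynomial degree. The associated graded complex is the Koszul complex of $Z_{0,r}$, tensored with the free supercommutative algebra on these coordinates. By Lemma \ref{dim} it is a resolution, so the original complex is one too. Passing to the limit in $r$ and dualizing gives the first claim.

If $Y$ and $Y'$ are odd, the same argument shows that the structure sheaf of $Z_r$ has a finite filtration whose quotients are free over the structure sheaf of $Z_{0,r}$. By Lemma \ref{dim} the latter scheme is Cohen--Macaulay, and the complement of the open part has codimension at least two. So the local cohomology along this complement vanishes in degrees $0$ and $1$.
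\end{proof}

\begin{prop}\label{functions}
For the datum of $\g$ there are isomorphisms of graded $\g[t]$-modules
\[
\bW(\la)\simeq\Delta^o_\la\T_\cS M,\qquad W(\la)\simeq H_0^\la(M).
\]
The first one respects the action of $\U(\fd[t])$.
\end{prop}
\begin{proof}
Let $G$ be the identity component of the supergroup $OSp(V)$ or $GL(V)$, and let $G_r$ be its supergroup of $\bC[t]/t^r$-points. Let $X^0$ be the frame $(v_i;v'_j)$. The superscheme $Z_1^\circ$ is smooth. By Witt's theorem the even group $G_0$ is transitive on its points. The stabilizer of $X^0$ in $G_0$ is connected, being an extension of a product of connected classical groups by a unipotent group. The odd tangent space at $X^0$ is $U\T V_1\oplus U'\T V_1^*$, and $\g_1$ maps onto it. So the orbit map $G\to Z_1^\circ$ is smooth and surjective, and so is $G_r\to Z_r^\circ$. By faithfully flat descent and Lemma \ref{Koszul}, $R$ is the algebra of functions in $\varinjlim\cO(G_r)$ killed by the right action of $(\ker\pi)[t]$.

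For $\xi\in\fp[t]$ we have $\xi X^0=\pi(\xi)^TX^0$, where the transposed matrix acts on $U$ and $U'$. So the right action of $\xi$ on $R$ is the derivative along $\pi(\xi)^T\in(\fn_-\oplus\fd)[t]$. By \eqref{coinv}, the dual of $\Delta_\la^o\T M$ is the space of $f\in\varinjlim\cO(G_r)$ which, for the right action, are killed by $\fs[t]$ and have weight $\la$ under $\fp$.

Such an $f$ generates a finite-dimensional module, and so satisfies all the relations of $w_\la$. Thus $u\mapsto(uf)(1)$ is an element of $\bW(\la)^*$. It determines $f$, since $G_r$ is connected. Conversely, the quotient of $\bW(\la)$ by its part of degree $\ge r$ is finite-dimensional. Its weights lie in the lattice spanned by the weights of $V$, so it integrates to $G_r$. Its matrix coefficients $g\mapsto\varphi(gw_\la)$ give all elements of $\bW(\la)^*$ as $r$ grows. This proves the first isomorphism. The second follows on dividing by the augmentation ideal of $A_\la$.
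\end{proof}

\subsection{Freeness}

\begin{thm}\label{vanish}
For any datum, $H_i^\la(M)=0$ for all $i>0$, and
\begin{equation}\label{chM}
\sum_\la Q_\la(u)\ch H_0^\la(M)=\ch M=\sum_j(-1)^j\ch K^j.
\end{equation}
For the datum of $\g$, the module $\bW(\la)$ is free over $A_\la$.
\end{thm}
\begin{proof}
Fix the polynomial degree $N$. In the cases (O) and (S), $K^j$ is a direct summand of a sum of copies of
\[
\bigl((U\T U)[t]\bigr)^{\T j}\T T_{N-2j}=T_N/(z_1-z_2,\dots,z_{2j-1}-z_{2j})T_N.
\]
The same holds in the case (GL), where each difference involves one variable of $U$ and one of $U'$. The $j$ differences commute with $\fl[t]$ and form a regular sequence on $T_N$. So the displayed module has a resolution of length $j$ by sums of shifts of $T_N$. By Lemma \ref{Tor},
\[
H_i^\la(K^j)=0\quad\text{for } i>j.
\]

Let $M^j=\ker(K^j\to K^{j+1})$. It vanishes for large $j$. By Lemma \ref{Koszul} we have exact sequences
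\[
H^\la_{i+1}(M^{j+1})\to H_i^\la(M^j)\to H_i^\la(K^j).
\]
Descending induction gives $H_i^\la(M^j)=0$ for $i>j$. For $j=0$ this is the required vanishing, and \eqref{chM} follows from \eqref{Euler}.

Finally, $\Delta^o_\la\T^L_\cS M$ is a complex of graded $A_\la$-modules whose derived fibre at the augmentation is $\overline\Delta{}^o_\la\T_\cS^LM$. So the $i$-th term of its minimal free resolution is $A_\la\T H_i^\la(M)$. Only the term $i=0$ survives, and it equals $\bW(\la)$ by Proposition \ref{functions}.
\end{proof}

Since $\bW(\la)$ is a nonzero free $A_\la$-module (see Section \ref{Comp} for its rank), its highest weight algebra is $A_\la$.

\begin{cor}\label{Howe}
For the datum of $\g$, the $\fl[t]\oplus\g[t]$-module $M$ has a filtration with quotients $\Delta_\la\T_{A_\la}\bW(\la)$, one for each $\la$.
\end{cor}
\begin{proof}
The module $J_\la M/J_\la^+M$ is a quotient of $(J_\la/J_\la^+)\T_\cS M=\Delta_\la\T_{A_\la}\bW(\la)$. By \eqref{chM} the characters of the latter modules add up to $\ch M$.
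\end{proof}

\section{Macdonald polynomials on super alphabets}\label{Mac}
Let $\partial_r=\partial/\partial p_r$ act on symmetric functions. In the case (GL) we use two copies of the ring of symmetric functions, with power sums $p_r$ and $p'_r$.

\begin{definition}\label{defP}
Put $\sP_\la=e^DP_\la$, where
\begin{align*}
D&=-\sum_{r\ge1}\Bigl(\frac r2(1-q^r)\partial_r^2\pm(1+q^r)\partial_{2r}\Bigr) &&\text{with $+$ for (O) and $-$ for (S)},\\
D&=-\sum_{r\ge1}r(1-q^r)\partial_r\partial'_r &&\text{for (GL)}.
\end{align*}
\end{definition}

The function $\sP_\la$ is polynomial in $q$ and does not depend on $m,n,k,l$. Let $x_1,\dots,x_m$ and $y_1,\dots,y_n$ be the formal exponentials of the weights of $V_0$ and $V_1$. We write $f(x|y)$ for the image of $f$ under
\[
p_r\mapsto\sum_ax_a^r+(-1)^{r-1}\sum_cy_c^r,\qquad p'_r\mapsto\sum_ax_a^{-r}+(-1)^{r-1}\sum_cy_c^{-r}.
\]
Put $\Pi(u;x|y)=\prod_{i,c}(-u_iy_c;q)/\prod_{i,a}(u_ix_a;q)$.

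\begin{lem}\label{gen}
The sum $\sum_\la\sP_\la(x|y)Q_\la(u)$ equals
\begin{align*}
&\Pi(u;x|y)\prod_{i\le j}(u_iu_j;q) &&\text{in the case {\rm (O)}},\\
&\Pi(u;x|y)\prod_{i<j}(u_iu_j;q) &&\text{in the case {\rm (S)}},\\
&\Pi(u;x|y)\,\Pi(u';x^{-1}|y^{-1})\prod_{i,j}(u_iu'_j;q) &&\text{in the case {\rm (GL)}}.
\end{align*}
\end{lem}
\begin{proof}
On the right side of \eqref{Cauchy}, the operator $\partial_r$ in the alphabet $x$ acts as multiplication by $p_r(u)/(r(1-q^r))$. So $D$ acts as multiplication by
\[
-\sum_r\frac{p_r(u)^2\pm p_{2r}(u)}{2r(1-q^r)}\qquad\text{or}\qquad-\sum_r\frac{p_r(u)p_r(u')}{r(1-q^r)}.
\]
These are the logarithms of the products over $i,j$ in the statement. The substitution $f\mapsto f(x|y)$ turns the kernel \eqref{Cauchy} into $\Pi$.
\end{proof}

\begin{lem}\label{columns}
At $q=1$ the function $\sP_\la$ is the product of the functions $\sP_\omega$ over the columns $\omega$ of $\la$. With $e(w)=\sum_ie_iw^i$, the series $\sum_i\sP_{(1^i)}w^i$ equals
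\[
e(w)/(1-qw^2),\qquad e(w)(1-w^2),\qquad e(w)
\]
in the cases {\rm (O), (S), (GL)}.
\end{lem}
\begin{proof}
At $q=1$ the function $P_\la$ is the product of the $e_i$ over the columns of $\la$ \cite[VI.4]{M}. Also $D$ becomes a derivation, so $e^D$ is multiplicative. Next, $P_{(1^i)}=e_i$, and $\partial_r$ multiplies $e(w)$ by $(-1)^{r-1}w^r/r$. Hence $D$ multiplies it by $\sum_rq^rw^{2r}/r$, by $-\sum_rw^{2r}/r$ or by $0$.
\end{proof}

\section{Comparison}\label{Comp}

\begin{proof}[Proof of Theorem \ref{B}]
The Cartan subalgebra of $\g$ commutes with $\fl[t]$ and with the differentials in Lemma \ref{Koszul}, and it acts trivially on $E$. So \eqref{chM} holds with its weights recorded. The right side of \eqref{chM} is then the product in Lemma \ref{gen}, taken in $k$ variables $u_i$ and $l$ variables $u'_j$. In these variables the $Q_\la$ with too many parts vanish, and the others are linearly independent. By Proposition \ref{functions}, $\ch W(\la)=\sP_\la(x|y)$.
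\end{proof}

For $n=0$ the character of the local Weyl module is $E_{w_0\la}(x,q,0)$ \cite{CI,LNSSS}. So $\sP_\la$ is the symmetric function that specializes to these polynomials for all large $m$, as stated in the introduction. This property determines it uniquely.

\begin{proof}[Proof of Theorem \ref{A}]
Freeness is part of Theorem \ref{vanish}. Let $\omega^1,\dots,\omega^p$ be the columns of $\la$. By Theorem \ref{B} and Lemma \ref{columns}, the modules $W(\omega^a)$ have the stated dimensions, and $\dim W(\la)=\prod_a\dim W(\omega^a)$.

Take pairwise distinct $\zeta_a\in\bC$ and twist $W(\omega^a)$ by $t\mapsto t+\zeta_a$. For large $c$ the twisted module is killed by $\g\T(t-\zeta_a)^c\bC[t]$. By the Chinese remainder theorem, the tensor product of these modules is generated by $\bigotimes_aw_{\omega^a}$. The fusion product \cite{FeLo} is its associated graded module for the filtration by $t$-degree. The algebra $\fp[t]$ acts on the generator by a character that vanishes on $\fs[t]$ and restricts to $\la$ on $\fp$. So the image of the generator in the fusion product satisfies the relations of $W(\la)$. The resulting surjection is an isomorphism because the dimensions agree.
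\end{proof}

\begin{rem}
In the case (O) we get $\sP_{(2)}=(h_2-1)+qe_2+q^2$. The three terms are the characters of the traceless part of $S^2V$, the adjoint module and the trivial module. For $\osp(1|2)$, Lemma \ref{gen} reads
\[
\sum_N\ch W(N)\,\frac{u^N}{(q)_N}=\frac{(-u;q)}{(ux;q)(ux^{-1};q)},
\]
which is the character formula of \cite{FM}.
\end{rem}

\begin{rem}
The module $W(\la)$ does not depend on the admissible choice of $k$ and $l$. Increasing them shrinks $\fp$, which gives a surjection between two modules with the same character.
\end{rem}

\section{Demazure modules}\label{Dem}

\subsection{The Fock space}
Consider any datum in the case (O) or (GL). Let $\widetilde V$ be $V$ or $V\oplus V'$; in the latter case extend $b$ to a supersymmetric form for which $V$ and $V'$ are isotropic. Let $\cF$ be the exterior algebra, in the super sense, of $t^{-1}\widetilde V[t^{-1}]$. For $a\in\widetilde V((t))$ let $\psi(a)$ be multiplication by the polar part of $a$ plus contraction with its regular part. For even points $a,a'$ with coefficients in a supercommutative algebra,
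\begin{equation}\label{Cl}
\psi(a)\psi(a')+\psi(a')\psi(a)=\Res_{t=0}b(a,a')\,dt.
\end{equation}

For the datum of $\g$, the algebra $\g[t]$ acts on $\cF$. It kills $1$, and $[\xi,\psi(a)]=\psi(\xi a)$. This extends to a level one action of $\widehat\g$. In the case (O) the parts $\cF^0$ and $\cF^1$ of even and odd exterior degree are irreducible \cite[Section 3 and Theorem 7.1]{KW}.

In the case (O), extend the $v_i$ to hyperbolic pairs $v_{\pm1},\dots,v_{\pm\rho}$ in $V_0$, where $\rho=\lfloor m/2\rfloor$. In the case (GL) put $\rho=m$, and take dual bases $v_i\in V_0$, $v_{-i}\in V_0^*$ with $v'_j=v_{-(m+1-j)}$. For $\mu\in\bZ^\rho$ set
\[
\ket\mu=\prod_{i=1}^\rho\prod_{s=1}^{|\mu_i|}\psi(t^{-s}v_{\operatorname{sgn}(\mu_i)i})\cdot1.
\]
These are the extremal vectors of the level one modules of $\widehat\mso_{2\rho}$ or $\widehat\msl_m$ in the fermionic construction.

\begin{definition}
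The Demazure module $D(\mu)$ is $\U(\g[t])\ket\mu\subset\cF$.
\end{definition}

Now let the datum be arbitrary, let $X$ be the universal frame over $R$, and put
\[
\Psi_\la(X)=\prod_{i=1}^k\prod_{s=1}^{\la_i}\psi(t^{-s}X_i(t))\cdot1\in\cF\T R.
\]
In the case (GL) we take $\la^+$ here and include the same factors for $X'$ and $\la^-$. Let $C(V)\subset R$ be the span of the coefficients of $\Psi_\la$. Let $I(V)=H^\la_0(M)^*\subset R$. This is the space of functions of multidegree $\la$ killed by $\fn_-[t]$ and by $\fd\T t\bC[t]$.

\begin{lem}\label{CI}
One has $C(V)\subset I(V)$. For the datum of $\g$ there is a surjection $W(\la)\to D(\la)$, $w_\la\mapsto\ket\la$, and it is injective if and only if $C(V)=I(V)$.
\end{lem}
\begin{proof}
By \eqref{Cl} and the equations of $Z$, all the operators $\psi(t^sX_i)$ and $\psi(t^sX_j')$, $s\in\bZ$, anticommute and have square zero. Consider the derivation $X_j\mapsto t^cX_i$, where $i<j$ and $c\ge0$, or $i=j$ and $c>0$. It replaces one factor $\psi(t^{-s}X_j)$ by $\psi(t^{c-s}X_i)$. If $c<s$, the new factor already occurs in the product, since $\la_i\ge\la_j$. If $c\ge s$, it can be moved to the right, where it kills $1$. The same holds for $X'$, so $C(V)\subset I(V)$.

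At $X=X^0$ this computation shows that $\ket\la=\pm\Psi_\la(X^0)$ satisfies the relations of $W(\la)$; note that $\cF$ is locally finite over $\g$. Since $\Psi_\la(gX^0)=g\Psi_\la(X^0)$, the image of the dual map $\cF^*\to W(\la)^*=I(V)$ is $C(V)$.
\end{proof}

Call a datum \emph{good} if $C(V)=I(V)$. Let $Y=Y^\flat\oplus Y^\sharp$ be any decomposition of superspaces, and decompose $Y'$ likewise. Let $V^\flat$ be the datum $V_0\oplus Y^\flat$. Let $V^\natural$ be the datum $V^\flat\oplus Y^\sharp$ in which $Y^\sharp$ is declared to lie in the radical.

\begin{lem}\label{degen}
If $V^\natural$ is good, then $V$ is good. If $V$ is good, then $V^\flat$ is good.
\end{lem}
\begin{proof}
Filter $R=R(V)$ by the order of vanishing in the coordinates of the $\sharp$-summands. There is an $\fl[t]$-equivariant surjection $R(V^\natural)\to\gr R(V)$. By \eqref{chM}, the Hilbert series of $R(V)$ and of $I(V)$ do not depend on the form on $Y$. So this surjection is an isomorphism, and the inclusion $\gr I(V)\subset I(V^\natural)$ is an equality.

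Take the coefficient in $\Psi_\la$ of a monomial with $d$ factors from the $\sharp$-summands. It vanishes to order at least $d$, and the terms in which a $\sharp$-coordinate is contracted vanish to higher order. So its class in $\gr^d$ is the same coefficient for $V^\natural$. Thus $\gr C(V)\supset C(V^\natural)$, which gives the first claim.

In filtration degree zero, the equality $\gr I(V)=I(V^\natural)$ says that the restriction $I(V)\to I(V^\flat)$ is onto. It sends $C(V)$ into $C(V^\flat)$, which gives the second claim.
\end{proof}

\begin{thm}\label{WD}
Every datum is good. In particular $W(\la)\simeq D(\la)$.
\end{thm}
\begin{proof}
\emph{Step 1.} Let $V$ be purely even and nondegenerate, of even dimension at least $6$ in the case (O). Apply Lemma \ref{CI} to the simply laced Lie algebra $\mso(V)$ or to $\gl(V)$. For simply laced algebras the local Weyl module is isomorphic to the level one Demazure module \cite{CL,FoLi}. So $V$ is good.

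\emph{Step 2.} Let $Y$ and $Y'$ be purely even with zero form. Such a datum is of the form $V^\flat$ for a datum $V$ as in Step 1. In the case (O), add $Y^*$ and a nondegenerate space of suitable dimension. In the case (GL), use $V_0\oplus Y\oplus Y'^*$ and its dual. So it is good by Lemma \ref{degen}.

\emph{Step 3.} Let $Y$ be any superspace with zero form; we suppress $Y'$, which is treated in the same way. Then
\[
R(V)=R(V_0)\T S(U[t]^*\T Y^*),\qquad \cF(V)=\cF(V_0)\T\Lambda(t^{-1}Y[t^{-1}]),
\]
and the $Y$-components of the frame enter $\Psi_\la$ only through exterior multiplication. So in degree $d$ in $Y$, the coefficient map $\cF^*\to I(V)$ is obtained from a map of $\mathfrak S_d$-modules, independent of $Y$, by applying the functor $(-\T Y^{*\T d})_{\mathfrak S_d}$. This functor is exact. It is faithful when $Y$ is even of dimension at least $d$. By Step 2 the map of $\mathfrak S_d$-modules is therefore surjective, and the datum is good for every $Y$.

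\emph{Step 4.} For an arbitrary datum take $Y^\sharp=Y$ and $Y'^\sharp=Y'$. Then $V^\natural$ is good by Step 3, and $V$ is good by Lemma \ref{degen}.
\end{proof}

\subsection{The limit procedure}
Let $n>0$. In the case (O) fix $c\in\{0,1\}$ and put $\la_N=(2N+c)\ve_1$. In the case (GL) assume $m\ge3$, fix $c\in\bZ$ and put $\la_N=(N+c)\ve_1-N\ve_m$ for $N>|c|$. The next statement completes Theorem \ref{C}.

\begin{thm}
There are embeddings $W(\la_N)\subset W(\la_{N+1})$. The limit $L_c$ is the irreducible $\widehat\osp(V)$-module $\cF^c$ in the case {\rm (O)}. In the case {\rm (GL)} it is the $\widehat\msl(V)$-submodule of $\cF$ generated by any $\ket\mu$ with $\sum\mu_i=c$.
\end{thm}
\begin{proof}
Let $\mu$ run over the elements of $\bZ^\rho$ with sum $c$, taken modulo $2$ in the case (O). For the Lie algebras $\mso_{2\rho}$ and $\msl_m$, the level one Demazure module of a dominant weight $\la$ contains $\ket\mu$ whenever the dominant conjugate of $\mu$ is $\le\la$. So $D(\la_N)\subset D(\la_{N+1})$, and the union $L_c$ contains every $\ket\mu$. By Theorem \ref{WD} it is a limit of Weyl modules.

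Let $\theta=\ve_1+\ve_2$ or $\ve_1-\ve_m$. The coroot $h_\theta$ defines a grading $\g=\bigoplus_{i=-2}^2\g^{(i)}$ with $\g^{(2)}=\bC e_\theta$. Put
\[
\fq=\g^{(\ge0)}\oplus t\g[t],\qquad e_0=f_\theta\T t\in\fq,\qquad f_0=e_\theta\T t^{-1}.
\]
The antidominant conjugate of $\la_N$ gives a generator of $D(\la_N)$ that is killed by $\g^{(<0)}$. Hence $L_c=\sum_\mu\U(\fq)\ket\mu$.

Modulo the center, $\fq+\bC f_0$ is a subalgebra. So $\U(\fq)\ket\mu$ is $f_0$-stable if $f_0\ket\mu=0$. If $f_0\ket\mu\ne0$, then by extremality $\ket\mu$ is proportional to $e_0^j\ket{\mu'}$ for some $j$ and some $\mu'$ with $f_0\ket{\mu'}=0$. Thus $L_c$ is $f_0$-stable.

The ideal of $\g$ generated by $e_\theta$ is the perfect superalgebra $[\g,\g]$. So $\g[t]$ and $f_0$ generate a superalgebra containing its affinization, and $L_c$ is a module over this affinization. It is generated by any one of the vectors $\ket\mu$, because they all lie in one irreducible module over $\widehat\mso_{2\rho}$ or $\widehat\msl_m$. In the case (O) it equals $\cF^c$ by irreducibility.
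\end{proof}

The limit for $\g=\osp(1|m)$ is of a different nature. Here $\g_0=\msp_m$ and $\g_1\simeq V_0$. Let
\[
\mathcal C=\bigl(\U(\g[t])\T_{\U(\g_0[t])}\bC\bigr)^*\simeq\Lambda(\g_1[t]^*).
\]
This is the algebra of functions on arcs in $OSp(1|m)/Sp(m)\simeq\bC^{0|m}$, where we take the identity component of $OSp(1|m)$.

\begin{prop}\label{sphere}
There are embeddings of $\g[t]$-modules $W(N\ve_1)\to\mathcal C$ whose images contain any given graded component for large $N$. For $m=2$ the limit $L$ of \cite{FM} is isomorphic to $\mathcal C$.
\end{prop}
\begin{proof}
We are in the case (S) with $k=n=1$, so $Z=F$. By Proposition \ref{functions}, $W(N\ve_1)=(V^{\T N}\T C_N)^{\mathfrak S_N}$, where $C_N$ is the coinvariant algebra. Since $C_N^*\simeq C_N\T\operatorname{sgn}$, the dual module is, up to shifts, the quotient of $S^N(V^\dagger[t])$ by the symmetric polynomials of positive degree. Here $V^\dagger$ is $V^*$ with reversed parity. Its even part is spanned by one vector $\eta$, and $\g_0[t]$ kills $\eta^N$.

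By the PBW theorem for $\gl(V^\dagger)[t]$, this quotient is generated from $\eta^N$ by the currents that replace $\eta$ with an odd vector. Each of them differs from an element of $\g_1[t]$ by a current that lowers the number of odd factors. By induction on this number, $\eta^N$ generates $W(N\ve_1)^*$ over $\g[t]$. So there is a surjection $\mathcal C^*\to W(N\ve_1)^*$. The character of its target is $(q)_N$ times the coefficient of $u^N$ in $\prod_a(-ux_a;q)/(u;q)$. As $N$ grows, this tends coefficientwise to $\prod_a(-x_a;q)=\ch\mathcal C^*$. This proves the first claim.

Let $m=2$. Homomorphisms $W(N\ve_1)\to\mathcal C$ correspond to $\msl_2[t]$-invariant functionals on $W(N\ve_1)$. The summand of $W(N\ve_1)$ with $j$ factors from $V_0$ is generated over $\msl_2[t]$ by vectors of weight $j\ve_1$, and for $j=0$ it is one-dimensional. So such a homomorphism is unique up to a scalar. After rescaling, our embeddings are therefore compatible with those of \cite{FM}, and they induce an isomorphism $L\simeq\mathcal C$.
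\end{proof}

The currents act on $\mathcal C$ by derivations. So the action on $L$ extends to the Lie superalgebra of all derivations of $\Lambda(\g_1[t]^*)$. Moreover, $L$ is an irreducible module over the Clifford algebra of $\g_1[t]\oplus\g_1[t]^*$.

\appendix
\section{Jets of isotropic frames}\label{App}
Let $e$ be the number of equations of $Z$, and let $F_{0,r}$ be the space of all frames in $V_0$ (and $V_0^*$) over $O=\bC[t]/t^r$.

\begin{lem}\label{dim}
The $re$ equations of $Z_{0,r}$ in $F_{0,r}$ form a regular sequence. The complement of $Z_{0,r}^\circ$ has codimension at least two in $Z_{0,r}$.
\end{lem}
\begin{proof}
Call a frame split if the $X_i(0)$ are independent and so are the $X'_j(0)$. Since $b$ is nondegenerate on $V_0$, the map sending a split frame to the values of the equations in $O^e$ is smooth. In particular $Z_{0,r}^\circ$ has codimension $re$.

View $(X_1,\dots,X_k)$ as an $m\times k$ matrix. The orbits of $GL_m(O)\times GL_k(O)$ are labelled by the Smith normal forms $t^a=\operatorname{diag}(t^{a_i})$, $r\ge a_1\ge\dots\ge a_k\ge0$. Computing the tangent space at $t^a$, we find that the orbit has codimension
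\[
\sum_{i,j}\min(a_i,a_j)+(m-k)\sum_ia_i=\sum_i(m-k+2i-1)a_i.
\]
The same applies to $X'$, with exponents $a'_j$ and with $l$ in place of $k$.

The map $(B,h)\mapsto Bt^ah$, with $B$ split and $h\in GL_k(O)$, is an equivariant map of homogeneous spaces onto the orbit. So it is smooth and surjective. The equations pull back to $t^{a_i+a_j}b(B_i,B_j)=0$, or to $t^{a_i+a'_j}b(B_i,B'_j)=0$ in the case (GL). By the first paragraph these cut out a locus of codimension $\sum\max(r-a_i-a_j,0)$, the sum being over the $e$ equations, with $a_j'$ in place of $a_j$ in the case (GL). Hence the part of $Z_{0,r}$ with the given exponents has codimension at least $re+\delta$ in $F_{0,r}$, where
\begin{align*}
\delta&=\sum_i(m-2k+2i-2)a_i &&\text{for (O)},\\
\delta&=\sum_i(m-2k+2i)a_i &&\text{for (S)},\\
\delta&=\sum_i(m-k-l+2i-1)a_i+\sum_j(m-k-l+2j-1)a'_j &&\text{for (GL)}.
\end{align*}
By our inequalities on $m,k,l$, every coefficient is at least $2$. So $\delta\ge2$ outside $Z^\circ_{0,r}$, and $Z_{0,r}$ has codimension $re$. Both claims follow.
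\end{proof}

\begin{thebibliography}{LNSSS}

\bibitem[BaCM]{BaCM} I.~Bagci, L.~Calixto, T.~Macedo, {\it Weyl modules and Weyl functors for Lie superalgebras}, Algebr. Represent. Theory 22 (2019).

\bibitem[BR]{BR} A.~Berele, A.~Regev, {\it Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

\bibitem[BrCM]{BrCM} M.~Brito, L.~Calixto, T.~Macedo, {\it Local Weyl modules and fusion products for the current superalgebra $\msl(1|2)[t]$}, arXiv:1912.07710.

\bibitem[CLS]{CLS} L.~Calixto, J.~Lemay, A.~Savage, {\it Weyl modules for Lie superalgebras}, arXiv:1505.06949.

\bibitem[CFK]{CFK} V.~Chari, G.~Fourier, T.~Khandai, {\it A categorical approach to Weyl modules}, Transform. Groups 15 (2010), 517--549.

\bibitem[CI]{CI} V.~Chari, B.~Ion, {\it BGG reciprocity for current algebras}, Compos. Math. 151 (2015), 1265--1287.

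\bibitem[CL]{CL} V.~Chari, S.~Loktev, {\it Weyl, Demazure and fusion modules for the current algebra of $\msl_{r+1}$}, Adv. Math. 207 (2006), 928--960.

\bibitem[CP]{CP} V.~Chari, A.~Pressley, {\it Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001), 191--223.

\bibitem[EM]{EM} L.~Ein, M.~Musta\c t\u a, {\it Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. 126 (2004), 1355--1365.

\bibitem[FeLo]{FeLo} B.~Feigin, S.~Loktev, {\it On generalized Kostka polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 61--79.

\bibitem[FKM]{FKM} E.~Feigin, A.~Khoroshkin, I.~Makedonskyi, {\it Peter--Weyl, Howe and Schur--Weyl theorems for current groups}, arXiv:1906.03290.

\bibitem[FM]{FM} E.~Feigin, I.~Makedonskyi, {\it Weyl modules for $\osp(1,2)$ and nonsymmetric Macdonald polynomials}, arXiv:1507.01362.

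\bibitem[FoLi]{FoLi} G.~Fourier, P.~Littelmann, {\it Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. 211 (2007), 566--593.

\bibitem[GILL]{GILL} T.~Gerber, B.~Ion, C.~Lecouvey, C.~Lenart, {\it Quantized Howe-type dualities via Koornwinder polynomials and the $X=K$ phenomenon}, arXiv:2607.03966.

\bibitem[I]{I} B.~Ion, {\it Nonsymmetric Macdonald polynomials and Demazure characters}, Duke Math. J. 116 (2003), 299--318.

\bibitem[KW]{KW} V.~Kac, M.~Wakimoto, {\it Integrable highest weight modules over affine superalgebras and Appell's function}, arXiv:math-ph/0006007.

\bibitem[Kl]{Kl} A.~Kleshchev, {\it Affine highest weight categories and affine quasihereditary algebras}, Proc. Lond. Math. Soc. 110 (2015), 841--882.

\bibitem[Ku]{Ku} D.~Kus, {\it Representations of Lie superalgebras with fusion flags}, arXiv:1508.03957.

\bibitem[LOS]{LOS} C.~Lecouvey, M.~Okado, M.~Shimozono, {\it Affine crystals, one-dimensional sums and parabolic Lusztig $q$-analogues}, Math. Z. 271 (2012), 819--865.

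\bibitem[LNSSS]{LNSSS} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling, M.~Shimozono, {\it A uniform model for Kirillov--Reshetikhin crystals III: nonsymmetric Macdonald polynomials at $t=0$ and Demazure characters}, arXiv:1511.00465.

\bibitem[M]{M} I.~G.~Macdonald, {\it Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem[R]{R} E.~Rains, {\it $BC_n$-symmetric polynomials}, Transform. Groups 10 (2005), 63--132.

\bibitem[SSW]{SSW} S.~Sam, A.~Snowden, J.~Weyman, {\it Homology of Littlewood complexes}, Selecta Math. 19 (2013), 655--698.

\bibitem[S]{S} Y.~Sanderson, {\it On the connection between Macdonald polynomials and Demazure characters}, J. Algebraic Combin. 11 (2000), 269--275.

\bibitem[SZ]{SZ} M.~Shimozono, M.~Zabrocki, {\it Deformed universal characters for classical and affine algebras}, arXiv:math/0404288.

\end{thebibliography}
\end{document}
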